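\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Tgel}{T_{\rm gel}}

\begin{document}

\title[Post-gelation uniqueness by monotonicity]{Post-gelation uniqueness for
coagulation equations by monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Normand and Zambotti on the global
well-posedness of Bertoin's coagulation model with limited aggregations and of
Smoluchowski's equation with multiplicative kernel. An integrating factor
reduces each model to a scalar differential equation with a monotone right-hand
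side. Uniqueness follows at once, without any reference to the gelation time.
The scalar equation is solved by a Legendre transform of the initial generating
function, which gives existence and all the explicit formulas. The initial
number of arms, or the initial mass, may be infinite.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Coagulation models}
We consider two mean-field models of particles which merge in pairs. In the
first, two particles of masses $m$ and $m'$ merge at rate $mm'$. For integer
masses, the concentrations obey Smoluchowski's equation
\begin{equation}\label{intro1}
\dot c_t(m)=\frac12\sum_{m'=1}^{m-1}m'(m-m')\,c_t(m')\,c_t(m-m')-mM_t\,c_t(m),
\end{equation}
where $M_t=\sum_m m\,c_t(m)$ is the total mass.

The second is Bertoin's model with limited aggregations \cite{Bertoin}. A
particle now has a mass $m\in\N^*=\{1,2,\dots\}$ and $a\in\N=\{0,1,\dots\}$ free
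arms. Particles of types $(a,m)$ and $(a',m')$ merge at rate $aa'$ into one of
type $(a+a'-2,m+m')$. The equation is
\begin{equation}\label{arms}
\dot c_t(a,m)=Q(c_t)(a,m)-aA_t\,c_t(a,m),
\end{equation}
where $A_t=\sum_{a,m}a\,c_t(a,m)$ is the total number of arms and
\[
Q(c)(a,m)=\frac12\sum_{a'=1}^{a+1}\sum_{m'=1}^{m-1}
a'(a+2-a')\,c(a',m')\,c(a+2-a',m-m').
\]

\subsection{The gelation phase transition}
Summing these equations formally gives $\dot M_t=0$ and $\dot A_t=-A_t^2$. Both
identities can fail after a finite time $\Tgel$, when matter starts to escape to
infinite sizes. From then on $M_t$ and $A_t$ are not known in advance, and the
PDE for the generating function has a coefficient which depends on a boundary
value of the solution. This is the obstacle to uniqueness after gelation.

\subsection{Main result}
Normand and Zambotti \cite{NZ} proved that both equations have a unique global
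solution, even when $A_0$ or $M_0$ is infinite, and they described that
solution. We give a new proof of their main result, which concerns \eqref{arms}
(\cite[Theorem 4.2]{NZ}, here Theorem \ref{tharms}), and of its counterpart for
\eqref{intro1} with arbitrary positive masses (\cite[Theorem 2.2 and
Proposition 2.6]{NZ}, here Theorem \ref{thsmolu}). We keep their hypotheses and
obtain all the conclusions of these theorems.

The idea is easiest to see on \eqref{intro1}. Put $z_t=-\int_0^tM_s\dd s$. The
functions $w_t(m)=e^{-mz_t}c_t(m)$ solve \eqref{intro1} without its loss term.
That system is triangular, so $w$ depends on $c_0$ alone. The definition of
$M_t$ now reads
\[
\dot z_t=-\sum_m m\,w_t(m)\,e^{mz_t},\qquad z_0=0.
\]
The right-hand side is a non-increasing function of $z_t$. Two solutions
therefore cannot move apart, and uniqueness is proved. The same argument applies
to \eqref{arms} after a change of time.

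It remains to exhibit one solution of the scalar equation. In both models it is
\[
\zeta(s)=\max_x\,\bigl(x-sf(x)\bigr),
\]
where $f$ is the initial generating function in a suitable variable. Gelation
occurs when the maximizer leaves the endpoint of the domain of $f$. The
properties of the solution are read off from this formula.

\subsection{Bibliographical comments}
For monodisperse data, \eqref{intro1} was solved by McLeod \cite{McLeod} before
gelation and by Kokholm \cite{Kokholm} for all times. Post-gelation formulas for
general data go back to the physics literature, see \cite{ZEH,Leyvraz}, and are
also discussed in \cite{vRS}. Independently of \cite{NZ}, R\'ath \cite{Rath}
proved uniqueness for finitely supported data on $\N^*$. He too starts from the
fact that the mass determines the concentrations. Equation \eqref{arms} was
solved up to gelation in \cite{Bertoin}, and a random model for its later
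behavior is studied in \cite{MN2}.

The proof in \cite{NZ} follows the characteristics of an unknown solution. It
uses a continuation argument in time, a continuity property of the
characteristic ending at the boundary, and a Stieltjes integration to show that
after gelation this characteristic starts from a critical point. It also calls
on \cite{Bertoin} for the regime before gelation and on a complete monotonicity
theorem of \cite{vRS} for existence. None of these steps is needed below. Beyond
basic analysis, we use only Pringsheim's theorem on power series.

The tools themselves are old. Removing the loss term by an integrating factor is
a classical device, see \cite{Leyvraz}. As we recall it, Kokholm's short proof
for monodisperse data also begins in this way, and it is the nearest to ours in
spirit. Lemma \ref{lemode} is the usual one-sided uniqueness criterion. Lemma
\ref{lemseries} is a form of Lagrange's inversion, with the domain of
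convergence found as for generating functions of trees \cite[Chapter IV]{FS}.
The formula for $\zeta$ is of Hopf--Lax type, and the explicit formulas in both
theorems are those of \cite{NZ} and its predecessors. Our contribution is to
base uniqueness for general data, in both models, on the monotonicity of the
scalar equation. The rest then becomes a verification.

\subsection{Plan of the article}
Section \ref{secsmolu} treats Smoluchowski's equation and Section \ref{secarms}
the model with arms. The two proofs share the three lemmas of Section
\ref{secprelim} and are otherwise independent. We do not discuss the variants of
Flory type in \cite{NZ}, whose loss rate is known from the start.

\section{Smoluchowski's equation}\label{secsmolu}

We write $\la\mu,\psi\ra$ for the integral of $\psi$ against $\mu$, and
$\psi\mu$ for the measure with density $\psi$ with respect to $\mu$. Throughout,
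$1/0=\infty$, $1/\infty=0$ and $0\cdot\infty=0$. Continuity of a function which
may be infinite refers to the topology of $[0,\infty]$.

\begin{definition}\label{defsmolu}
A family $(\mu_t)_{t\ge0}$ of non-negative Radon measures on $(0,\infty)$, with
masses $M_t=\la\mu_t,m\ra$, is a solution of Smoluchowski's equation if
\begin{itemize}
\item[(i)] $\int_0^tM_s^2\dd s<\infty$ for all $t>0$;
\item[(ii)] for all $t>0$ and $\psi\in C_c(0,\infty)$,
\[
\la\mu_t,\psi\ra=\la\mu_0,\psi\ra+\frac12\int_0^t\!\!\iint
mm'\,\Delta\psi(m,m')\,\mu_s(\mathrm dm)\,\mu_s(\mathrm dm')\dd s,
\]
where $\Delta\psi(m,m')=\psi(m+m')-\psi(m)-\psi(m')$;
\item[(iii)] $\la\mu_t,m^2\ra$ is bounded near $t=0$ whenever it is finite at
$t=0$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thsmolu}
Let $\mu_0\ne0$ satisfy $\la\mu_0,m\wedge1\ra<\infty$, and put
$K=\la\mu_0,m^2\ra\in(0,\infty]$ and $\Tgel=1/K$. There is exactly one solution
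starting from $\mu_0$. With $g_t(x)=\la\mu_t,mx^m\ra$ for $x\in[0,1]$, the
following hold.
\begin{enumerate}
\item $M$ is continuous on $[0,\infty)$, constant up to $\Tgel$, strictly
decreasing afterwards, and analytic away from $\Tgel$.
\item The right derivative of $M$ at $\Tgel$ equals
\[
-\lim_{x\uparrow1}\frac{g_0'(x)^3}{g_0'(x)+xg_0''(x)}\in[-\infty,0]
\]
whenever this limit exists. (If $M_0=\infty$, the derivative is read as
$-\infty$.)
\item $1/(tM_t)\to m_0:=\inf\operatorname{supp}\mu_0$ as $t\to\infty$.
\item $\la\mu_t,m^2\ra$ is finite if and only if $t<\Tgel$.
\item $M_t=g_0(\ell_t)$, where $\ell_t=1$ for $t\le\Tgel$, and $\ell_t$ is the
root in $(0,1)$ of $\ell g_0'(\ell)=1/t$ for $t>\Tgel$. For $t>0$, the function
\[
\phi_t(x)=x\exp\Bigl(\int_0^tM_s\dd s-tg_0(x)\Bigr),\qquad x\in[0,1],
\]
is maximal at $\ell_t$ and maps $[0,\ell_t]$ bijectively onto $[0,1]$. If $h_t$
is the inverse map, then $g_t=g_0\circ h_t$.
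\end{enumerate}
\end{theorem}

\begin{rem}
Condition (iii) belongs to the definition in \cite{NZ}. We shall verify it for
the solution we construct, but we never use it for uniqueness, in either model.
For \eqref{intro1} with integer masses, Merle and Normand \cite{MN1} had already
shown it to be superfluous.
\end{rem}

\subsection{Preliminaries}\label{secprelim}

\begin{lemma}\label{lemode}
For each $s\in[0,S)$, let $W(s,\cdot)$ be a non-decreasing function with values
in $[0,\infty]$. Two locally absolutely continuous solutions of
$z'(s)=-W(s,z(s))$ a.e.\ on $[0,S)$ which agree at $0$ are equal.
\end{lemma}

\begin{proof}
For two solutions $z$ and $\tilde z$, we have almost everywhere
\[
\bigl((z-\tilde z)^2\bigr)'
=-2(z-\tilde z)\bigl(W(s,z)-W(s,\tilde z)\bigr)\le0.\qedhere
\]
\end{proof}

In the next two lemmas, $J$ is $(-\infty,0)$ or $(0,1)$, and $f$ is an analytic
function on $J$ with $f^{(n)}\ge0$ for all $n\ge0$. Define
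\begin{equation}\label{series}
f_0=f,\qquad f_{n+1}=\frac1{2(n+1)}\Bigl(\sum_{i+j=n}f_if_j\Bigr)',\qquad
F(s,z)=\sum_{n\ge0}s^nf_n(z).
\end{equation}
Thus $F$ is the formal power series in $s$ which solves Burgers' equation
$\partial_sF=\frac12\partial_z(F^2)$ with $F(0,\cdot)=f$. By induction, each
$f_n$ and all its derivatives are non-negative.

We recall Pringsheim's theorem \cite[Theorem IV.6]{FS}: if a power series with
non-negative coefficients has radius of convergence $r\in(0,\infty)$, then its
sum has no analytic continuation to a neighborhood of the point $r$.

\begin{lemma}\label{lemseries}
Let $s\ge0$ and $x\in J$ be such that $sf'(x)<1$ and $z:=x-sf(x)\in J$. Then
$F(s,z)=f(x)$.
\end{lemma}

\begin{proof}
On the open set $\{(\sigma,\xi)\in\R\times J:\sigma f'(\xi)<1\}$, the map
$(\sigma,\xi)\mapsto(\sigma,\xi-\sigma f(\xi))$ has positive Jacobian. It is
injective, because each section $\sigma=\mathrm{const}$ is an interval. Hence
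\[
U\bigl(\sigma,\xi-\sigma f(\xi)\bigr)=f(\xi)
\]
defines an analytic function $U$ on its image. This image contains
$[0,s]\times\{z\}$, by the intermediate value theorem for $\xi\in[z,x]$.
Differentiating in $\sigma$ gives $\partial_\sigma U=U\partial_zU$, and
$U(0,\cdot)=f$. So the Taylor coefficients of $U(\cdot,z)$ at $0$ are the
numbers $f_n(z)\ge0$. Since $U(\cdot,z)$ is analytic along $[0,s]$,
Pringsheim's theorem shows that the radius of convergence exceeds $s$. Therefore
$F(s,z)=U(s,z)=f(x)$.
\end{proof}

Let $b$ be the right endpoint of $J$, and put $f(b)=f(b^-)$, $K=f'(b^-)$ and
$\bar s=1/\inf_Jf'$. Note that $f(b)<\infty$ if $K<\infty$, and that $f''>0$ on
$J$ unless $f$ is affine. For $0\le s<\bar s$, the concave function $x-sf(x)$
attains its maximum over $J\cup\{b\}$ at
\[
\lambda(s)=\begin{cases}b&\text{if }s\le1/K,\\
(f')^{-1}(1/s)&\text{if }s>1/K,\end{cases}
\]
and $sf'(x)<1$ for $x<\lambda(s)$. The function $\lambda$ is continuous. On
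$(1/K,\bar s)$ it is analytic and strictly decreasing. We denote the maximum by
\[
\zeta(s)=\lambda(s)-sf(\lambda(s)).
\]

\begin{lemma}\label{lemzeta}
If $f$ is integrable near $b$, then for $0\le s<\bar s$,
\[
\zeta(s)=b-\int_0^sf(\lambda(\sigma))\dd\sigma
\qquad\text{and}\qquad\int_0^sf(\lambda(\sigma))^2\dd\sigma<\infty.
\]
\end{lemma}

\begin{proof}
The functions $\zeta(\sigma)$ and
$E(\sigma)=\sigma f(\lambda(\sigma))^2+2\int_{\lambda(\sigma)}^bf$ are finite
and continuous on $(0,\bar s)$. For $\sigma\ne1/K$, either $\lambda$ is locally
constant or $\sigma f'(\lambda)=1$. In both cases the terms in $\lambda'$ drop
out of the derivatives, leaving $\zeta'=-f(\lambda)$ and $E'=f(\lambda)^2$.
Since $x-\sigma f(x)\le\zeta(\sigma)\le b$ for all $x\in J$, we have
$\zeta(0^+)=b$, which gives the first claim. The second follows from $E\ge0$.
\end{proof}

\subsection{Uniqueness of solutions}
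Put $\nu_t=m\mu_t$, and let $\|\cdot\|_R$ be the total variation norm on
$(0,R]$. By assumption $\|\nu_0\|_R<\infty$ for all $R$. Under (i), condition
(ii) is equivalent to
\begin{equation}\label{nueq}
\nu_t=\nu_0+\int_0^tm\bigl(\tfrac12\,\nu_s*\nu_s-M_s\nu_s\bigr)\dd s.
\end{equation}
On each $(0,R]$ this is an identity between finite measures, since the integrand
has norm at most $\frac32RM_s^2$. Set
\begin{equation}\label{tilt}
z_t=-\int_0^tM_s\dd s,\qquad\omega_t=e^{-mz_t}\nu_t.
\end{equation}
Multiplication by an exponential distributes over convolution. So by the product
rule, applied on each $(0,R]$, equation \eqref{nueq} is equivalent to
\begin{equation}\label{gain}
\omega_t=\nu_0+\frac m2\int_0^t\omega_s*\omega_s\dd s.
\end{equation}

Take two solutions starting from $\mu_0$, and let $(z,\omega)$ and
$(\tilde z,\tilde\omega)$ be given by \eqref{tilt}. Then
\[
\|\omega_t-\tilde\omega_t\|_R\le\frac R2\int_0^t
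\|\omega_s+\tilde\omega_s\|_R\,\|\omega_s-\tilde\omega_s\|_R\dd s,
\]
and $\|\omega_s+\tilde\omega_s\|_R$ is finite and non-decreasing in $s$.
Gronwall's lemma gives $\omega=\tilde\omega$. Let
\[
W(t,z)=\la\omega_t,e^{mz}\ra\in[0,\infty],\qquad z\le0.
\]
Since $M_t=\la\nu_t,1\ra=W(t,z_t)$, both $z$ and $\tilde z$ solve
$\dot z_t=-W(t,z_t)$ with $z_0=0$. By Lemma \ref{lemode} they are equal, and so
are the two solutions.

\subsection{Existence of solutions}
We apply Section \ref{secprelim} to $J=(-\infty,0)$ and
$f(z)=\la\nu_0,e^{mz}\ra=g_0(e^z)$. Here $f'(0^-)=\la\mu_0,m^2\ra=K$,
$\bar s=\infty$, and $\int_{-1}^0f=\la\mu_0,1-e^{-m}\ra<\infty$. Define
non-negative measures by
\[
\rho_0=\nu_0,\qquad\rho_{n+1}=\frac m{2(n+1)}\sum_{i+j=n}\rho_i*\rho_j,\qquad
\omega_t=\sum_{n\ge0}t^n\rho_n.
\]
Then $\omega$ satisfies \eqref{gain}, by Tonelli's theorem. By induction,
$\la\rho_n,e^{mz}\ra=f_n(z)$ for $z<0$. Hence $W(t,z):=\la\omega_t,e^{mz}\ra$ is
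the series \eqref{series}, and Lemma \ref{lemseries} gives
\begin{equation}\label{Wf}
W\bigl(t,x-tf(x)\bigr)=f(x),\qquad x\le\lambda(t),
\end{equation}
the case $x=\lambda(t)$ following by monotone convergence. In particular
$\|\omega_t\|_R<\infty$ for all $R$.

Now put $\mu_t=m^{-1}e^{m\zeta(t)}\omega_t$. By \eqref{Wf}, its mass is
\begin{equation}\label{mass}
M_t=W(t,\zeta(t))=f(\lambda(t)).
\end{equation}
Lemma \ref{lemzeta} then says that (i) holds and that
$\zeta(t)=-\int_0^tM_s\dd s$. So \eqref{tilt} holds, and \eqref{gain} gives
(ii). Condition (iii) follows from (4) below.

\subsection{Behavior of the moments}
We check the five assertions of Theorem \ref{thsmolu}.

(1) This follows from \eqref{mass} and the properties of $\lambda$, as $f'>0$.

(2) For $t>\Tgel$ we differentiate $f'(\lambda(t))=1/t$ and find, with
$\ell_t=e^{\lambda(t)}$,
\[
\dot M_t=-\frac{f'(\lambda(t))^3}{f''(\lambda(t))}
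=-\frac{\ell_t^2\,g_0'(\ell_t)^3}{g_0'(\ell_t)+\ell_tg_0''(\ell_t)}.
\]
Let $t\downarrow\Tgel$, so that $\ell_t\uparrow1$, and use the mean value
theorem. If $M_0=\infty$, then $M_t\to\infty$ as $t\downarrow0$, and the only
possible limit of $\dot M_t$ is $-\infty$.

(3) For $t>\Tgel$ we have $1/(tM_t)=(\log f)'(\lambda(t))$, and
$\lambda(t)\to-\infty$. As $\log f$ is convex, its derivative has the same limit
at $-\infty$ as $x^{-1}\log f(x)$. This limit is $m_0$, because for
$\varepsilon>0$ and $x\le-1$,
\[
0<\nu_0\bigl((0,m_0+\varepsilon]\bigr)\,e^{(m_0+\varepsilon)x}\le f(x)\le
f(-1)\,e^{m_0(x+1)}.
\]

(4) Differentiating \eqref{Wf} in $x$ and using monotone convergence, we get
\[
\la\mu_t,m^2\ra=\lim_{x\uparrow\lambda(t)}\frac{f'(x)}{1-tf'(x)}.
\]
This equals $K/(1-tK)$ for $t<\Tgel$, and is infinite for $t\ge\Tgel$.

(5) We have $\ell_t=e^{\lambda(t)}$ and $\log\phi_t(e^x)=x-tf(x)-\zeta(t)$. So
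$\phi_t$ increases strictly on $[0,\ell_t]$ from $0$ to its maximum $1$. The
identities \eqref{mass} and \eqref{Wf} become $M_t=g_0(\ell_t)$ and
$g_t\circ\phi_t=g_0$ on $[0,\ell_t]$.\qed

\section{The model with limited aggregation}\label{secarms}

We now write $\la c,\psi\ra=\sum_{a\in\N,\,m\in\N^*}\psi(a,m)\,c(a,m)$.

\begin{definition}\label{defarms}
A family of non-negative concentrations $c_t(a,m)$, with $A_t=\la c_t,a\ra$, is
a solution of \eqref{arms} if
\begin{itemize}
\item[(i)] $\int_0^tA_s^2\dd s<\infty$ for all $t>0$;
\item[(ii)] $c_t=c_0+\int_0^t\bigl(Q(c_s)-aA_sc_s\bigr)\dd s$ for all $t>0$, at
each $(a,m)$;
\item[(iii)] $\la c_t,a^2\ra$ is bounded near $t=0$ whenever it is finite at
$t=0$.
\end{itemize}
\end{definition}

To a solution we attach
\begin{equation}\label{alphabeta}
\alpha_t=\exp\Bigl(\int_0^tA_s\dd s\Bigr),\qquad
\beta_t=\int_0^t\frac{\mathrm ds}{\alpha_s^2},
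\end{equation}
and, for $x,y\in[0,1]$,
\[
k_t(x,y)=\sum_{a,m\ge1}a\,c_t(a,m)\,x^{a-1}y^m,\qquad
\phi_t(x,y)=\alpha_t\bigl(x-\beta_tk_0(x,y)\bigr).
\]
In this section $f(x)=k_0(x,1)$.

\begin{theorem}\label{tharms}
Let $c_0\ge0$ satisfy $\la c_0,1\ra<\infty$ and $A_0\in(0,\infty]$. Put
$K=\la c_0,a(a-1)\ra$, which is infinite if $A_0$ is, and
\[
\Tgel=\begin{cases}\infty&\text{if }K\le A_0<\infty,\\
1/(K-A_0)&\text{if }A_0<K<\infty,\\ 0&\text{if }K=\infty.\end{cases}
\]
There is exactly one solution of \eqref{arms} on $[0,\infty)$ starting from
$c_0$. If $\Tgel<\infty$, the following hold.
\begin{enumerate}
\item $A$ is continuous and strictly decreasing. For $t>0$ we have
$A_t\le A_0/(1+tA_0)$, the bound being $1/t$ if $A_0=\infty$. Moreover
$\alpha_t=1+A_0t$ for $t\le\Tgel$.

The function $G(x)=x-f(x)/f'(x)$ is strictly increasing on $(0,1)$, with
$G(0^+)\le0$ and $G(1^-)=1-A_0/K$, this value being $1$ if $A_0=\infty$. Let $H$
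be its inverse, let $\alpha_*=1+A_0\Tgel$, and put
\[
\Gamma(x)=\alpha_*+\int_{\alpha_*}^x\frac{\mathrm dr}{f(H(1/r))},\qquad
x\ge\alpha_*.
\]
Then $\alpha_t=\Gamma^{-1}(\alpha_*+t-\Tgel)$ for $t\ge\Tgel$.
\item The maximum of $\phi_t(\cdot,1)$ equals $1$. It is attained at $\ell_t=1$
for $t\le\Tgel$, and at $\ell_t=H(1/\alpha_t)\in(0,1)$ for $t>\Tgel$, in which
case $\partial_x\phi_t(\ell_t,1)=0$. For each $y\in[0,1]$, the map
$\phi_t(\cdot,y)$ has a right inverse $h_t(\cdot,y):[0,1]\to[0,\ell_t]$.
\item For $x,y\in[0,1]$,
\begin{equation}\label{rep}
k_t(x,y)=\frac1{\alpha_t}\,k_0\bigl(h_t(x,y),y\bigr).
\end{equation}
In particular $\alpha_tA_t=f(\ell_t)$ and
$A_t=f(\ell_t)\big/\bigl(1+\int_0^tf(\ell_s)\dd s\bigr)$.
\item $\la c_t,a^2\ra$ is finite if and only if $t<\Tgel$.
\end{enumerate}
\end{theorem}

\subsection{Proof}

\subsubsection*{Step 1. Removing the loss term}
The finite sum $Q(c)(a,m)$ involves only masses smaller than $m$. By induction
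on $m$, the system
\begin{equation}\label{gainarms}
\partial_sw_s=Q(w_s),\qquad w_0=c_0,
\end{equation}
has a unique solution, and each $w_s(a,m)$ is a polynomial in $s$ with
non-negative coefficients. For $s\ge0$ and $z,y\in[0,1]$, let
\[
W(s,z,y)=\sum_{a,m\ge1}a\,w_s(a,m)\,z^{a-1}y^m\in[0,\infty].
\]

Take any locally integrable function $A\ge0$ and define $\alpha,\beta$ by
\eqref{alphabeta}. Since $Q(\alpha^ac)=\alpha^{a+2}Q(c)$, the equation in (ii)
says that $v_t=\alpha_t^ac_t$ solves $\dot v_t=\dot\beta_tQ(v_t)$ with
$v_0=c_0$. Again by induction on $m$, it is therefore equivalent to
\begin{equation}\label{cw}
c_t(a,m)=\alpha_t^{-a}\,w_{\beta_t}(a,m).
\end{equation}
For such concentrations,
\begin{equation}\label{kW}
k_t(x,y)=\alpha_t^{-1}\,W(\beta_t,x/\alpha_t,y).
\end{equation}

\subsubsection*{Step 2. Uniqueness}
Consider a solution. Its clock $\beta$ is a $C^1$ diffeomorphism of $[0,\infty)$
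onto some interval $[0,\beta_\infty)$. On this interval we define a locally
absolutely continuous function $z$ by $z(\beta_t)=1/\alpha_t$. Then
$z'(\beta_t)=-\dot\alpha_t=-\alpha_tA_t$ a.e. Since $A_t=k_t(1,1)$, formula
\eqref{kW} gives
\[
z'(s)=-W(s,z(s),1)\quad\text{a.e.},\qquad z(0)=1.
\]
By Lemma \ref{lemode}, the functions $z$ of two solutions agree wherever both
are defined. Since $t=\int_0^{\beta_t}z(s)^{-2}\dd s$, the two solutions have
the same $\beta$, hence the same $\alpha$. By \eqref{cw} they coincide.

\subsubsection*{Step 3. Construction of a solution}
We apply Section \ref{secprelim} to $J=(0,1)$ and $f=k_0(\cdot,1)$. Here $f>0$
on $J$, $f(1)=A_0$, $f'(1^-)=K$ and $\int_0^1f\le\la c_0,1\ra<\infty$. Let
\[
s_*=\sup_{0<x<1}\frac x{f(x)}\in(0,\infty].
\]
We have $s_*\le\bar s$, because $f(x)\ge xf'(0)$. The definition of $\zeta$ as a
maximum gives $0<\zeta(s)\le1-s/s_*$ for $s<s_*$, so that
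$\int_0^{s_*}\zeta^{-2}=\infty$. For all $t\ge0$ we may therefore \emph{define}
$\beta_t\in[0,s_*)$, $\alpha_t$, $\ell_t$ and $A_t$ by
\[
t=\int_0^{\beta_t}\frac{\mathrm ds}{\zeta(s)^2},\qquad
\alpha_t=\frac1{\zeta(\beta_t)},\qquad\ell_t=\lambda(\beta_t),\qquad
A_t=\frac{f(\ell_t)}{\alpha_t}.
\]
Then $\dot\beta_t=\alpha_t^{-2}$, and Lemma \ref{lemzeta} gives
\begin{equation}\label{alphadot}
\alpha_t=1+\int_0^tf(\ell_s)\dd s,\qquad
\int_0^tA_s^2\dd s=\int_0^{\beta_t}f(\lambda(s))^2\dd s<\infty.
\end{equation}
In particular \eqref{alphabeta} holds. Define $c_t$ by \eqref{cw}. By Step 1,
conditions (i) and (ii) will hold once we know that $k_t(1,1)=A_t$. We deduce
this from \eqref{rep}, which we prove next.

\subsubsection*{Step 4. The generating function}
For $t=0$ take $h_0(x,y)=x$. Let $t>0$ and $y\in[0,1]$. The function
$\phi_t(x,1)=(x-\beta_tf(x))/\zeta(\beta_t)$ has maximum $1$, attained at
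$\ell_t$. Moreover
\[
\beta_t\,\partial_xk_0(x,y)\le\beta_tf'(x)<1,\qquad0<x<\ell_t.
\]
So $\phi_t(\cdot,y)$ is continuous and strictly increasing on $[0,\ell_t]$, with
$\phi_t(0,y)\le0$ and $\phi_t(\ell_t,y)\ge\phi_t(\ell_t,1)=1$. It thus has a
continuous, strictly increasing right inverse
$h_t(\cdot,y):[0,1]\to[0,\ell_t]$, and $h_t(1,1)=\ell_t$.

The definition of $Q$ gives $\sum_{a,m}Q(w_s)(a,m)z^ay^m=\frac12W(s,z,y)^2$.
Hence \eqref{gainarms} implies $\partial_sW=\frac12\partial_z(W^2)$, coefficient
by coefficient. As all coefficients are non-negative, $W(\cdot,\cdot,y)$ is the
series \eqref{series} built from $k_0(\cdot,y)$. For $0<x<1$, we apply Lemma
\ref{lemseries} to this function, with $s=\beta_t$, at the point
$h_t(x,y)\in(0,\ell_t)$. It gives
\[
W(\beta_t,x/\alpha_t,y)=k_0\bigl(h_t(x,y),y\bigr).
\]
By \eqref{kW} this is \eqref{rep}, which extends to $x\in\{0,1\}$ by continuity.
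Taking $x=y=1$, we get $k_t(1,1)=f(\ell_t)/\alpha_t=A_t$. This proves (i), (ii)
and, with \eqref{alphadot}, assertion (3).

\subsubsection*{Step 5. Gelation and the moments}
If $K<\infty$, then as long as $\beta_t\le1/K$ we have $\ell_t=1$, so that
$\alpha_t=1+A_0t$ and $\beta_t=t/(1+A_0t)$. If $K=\infty$, then $\beta_0=1/K$.
In all cases the strictly increasing function $\beta$ reaches $1/K$ exactly at
time $\Tgel$, and never if $\Tgel=\infty$.

We differentiate the identity $\alpha_tk_t(\phi_t(x,1),1)=f(x)$ in $x$ and let
$x\uparrow\ell_t$. This yields
\[
\alpha_t^2\,\la c_t,a(a-1)\ra
=\lim_{x\uparrow\ell_t}\frac{f'(x)}{1-\beta_tf'(x)}
=\begin{cases}K/(1-\beta_tK)&\text{if }t<\Tgel,\\
\infty&\text{if }t\ge\Tgel.\end{cases}
\]
Since $A_t\le A_0$, and $A_0<\infty$ when $\Tgel>0$, this proves (4) and
condition (iii). Existence is now established for all values of $\Tgel$.

The function $\dot\alpha_t=f(\ell_t)$ is positive, continuous and
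non-increasing. Therefore $A=\dot\alpha/\alpha$ is continuous and strictly
decreasing. Also $\alpha_t\ge1+tf(\ell_t)$ by \eqref{alphadot}, so
\[
\frac1{A_t}\ge\frac1{f(\ell_t)}+t\ge\frac1{A_0}+t,
\]
which is the bound in (1).

Finally, let $\Tgel<\infty$. For $t>\Tgel$ we have $1/K<\beta_t<\bar s$. Hence
$f$ is not affine, $\ell_t\in(0,1)$ and $\beta_tf'(\ell_t)=1$. The last identity
says that $\partial_x\phi_t(\ell_t,1)=0$, and it gives
\[
1/\alpha_t=\zeta(\beta_t)=G(\ell_t).
\]
We have $G'=ff''/(f')^2>0$, and $G(x)\le x$ gives $G(0^+)\le0$. Letting
$t\downarrow\Tgel$ gives $G(1^-)=1/\alpha_*$, which is the value stated in (1).
Thus $H(1/r)$ is defined for all $r>\alpha_*$, and $\ell_t=H(1/\alpha_t)$. This
completes (2). By \eqref{alphadot}, $\dot\alpha_t=f(H(1/\alpha_t))$ for
$t>\Tgel$. So $\Gamma(\alpha_t)$ has derivative $1$ there, and it equals
$\alpha_*$ at $t=\Tgel$. This completes (1).\qed

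\begin{rem}
By \eqref{cw}, $c_t(0,m)=w_{\beta_t}(0,m)$, and $\beta_t\uparrow s_*$. The
constant $\beta_\infty$ in the limiting concentrations of \cite[Section 6]{NZ}
is therefore $\sup_{0<x<1}x/k_0(x,1)$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Bertoin}
J.~Bertoin.
\newblock Two solvable systems of coagulation equations with limited
aggregations.
\newblock {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 26:2073--2089,
2009.

\bibitem{FS}
P.~Flajolet and R.~Sedgewick.
\newblock {\em Analytic Combinatorics}.
\newblock Cambridge University Press, 2009.

\bibitem{Kokholm}
N.~J. Kokholm.
\newblock On Smoluchowski's coagulation equation.
\newblock {\em J. Phys. A}, 21:839--842, 1988.

\bibitem{Leyvraz}
F.~Leyvraz.
\newblock Scaling theory and exactly solved models in the kinetics of
irreversible aggregation.
\newblock {\em Phys. Rep.}, 383:95--212, 2003.

\bibitem{McLeod}
J.~B. McLeod.
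\newblock On an infinite set of non-linear differential equations.
\newblock {\em Quart. J. Math. Oxford Ser. (2)}, 13:119--128, 1962.

\bibitem{MN1}
M.~Merle and R.~Normand.
\newblock Self-organized criticality in a discrete model for Smoluchowski's
equation.
\newblock arXiv:1410.8338, 2014.

\bibitem{MN2}
M.~Merle and R.~Normand.
\newblock Self-organized criticality in a discrete model for Smoluchowski's
equation with limited aggregations.
\newblock arXiv:1509.00934, 2015.

\bibitem{NZ}
R.~Normand and L.~Zambotti.
\newblock Uniqueness of post-gelation solutions of a class of coagulation
equations.
\newblock {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 28:189--215,
2011.
\newblock Statements are numbered as in arXiv:1002.0702.

\bibitem{Rath}
B.~R\'ath.
\newblock Mean field frozen percolation.
\newblock {\em J. Stat. Phys.}, 137:459--499, 2009. arXiv:0812.2750.

\bibitem{vRS}
H.~J. van Roessel and M.~Shirvani.
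\newblock Some results on the coagulation equation.
\newblock {\em Nonlinear Anal.}, 43:563--573, 2001.

\bibitem{ZEH}
R.~M. Ziff, M.~H. Ernst, and E.~M. Hendriks.
\newblock Kinetics of gelation and universality.
\newblock {\em J. Phys. A}, 16:2293--2320, 1983.

\end{thebibliography}
\end{document}
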